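\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,bm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\bw}{\overline w}
\newcommand{\tn}[1]{\|#1\|_{\TT}}

\title{Exact values and periodicity of Ramsey--Tur\'an densities for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varrho_p(q)$ be the largest asymptotic edge density of a $K_q$-free graph in which every linear-sized vertex set contains a $K_p$. In 1994, Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi conjectured a formula for $\varrho_p(pt+r+1)$. Liu, Reiher, Sharifzadeh and Staden found counterexamples, leaving open what the answer should be. We determine $\varrho_p(pt+r+1)$ exactly for all $t$ and $r$, as soon as $p$ exceeds a fixed power of $r$. In this range the conjectured value is correct if and only if $r\le4$, and for $r=1$ it is correct for every $p$. We also show that the periodicity in $q$ predicted by the conjecture eventually holds for every $p$.
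\end{abstract}

\section{Introduction}

Ramsey's theorem \cite{Ramsey} says that a large graph cannot avoid both cliques and independent sets of a given order. Tur\'an's theorem \cite{Turan} identifies the densest graphs that avoid a clique, and these turn out to consist of a few very large independent sets. Ramsey--Tur\'an theory, started by S\'os, asks how much density is lost when such sparse sets are forbidden. See \cite{SS} for a survey.

For $p\ge2$, let $\alpha_p(G)$ be the largest size of a vertex set spanning no $K_p$ in $G$. Let $\mathrm{RT}_p(n,K_q,\ell)$ be the maximum number of edges in an $n$-vertex $K_q$-free graph with $\alpha_p(G)\le\ell$. For $q>p$, the \emph{Ramsey--Tur\'an density} is
\[
\varrho_p(q)=\lim_{\delta\to0}\lim_{n\to\infty}\frac{\mathrm{RT}_p(n,K_q,\delta n)}{\binom n2};
\]
the limits exist by \cite{EHSSS}. The formulas below are simplest in terms of
\[
\Phi_p(q)=\frac1{1-\varrho_p(q)}.
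\]

The case $p=2$ was completed in 1983, through the work of Erd\H{o}s and S\'os \cite{ES}, Szemer\'edi \cite{Sz}, Bollob\'as and Erd\H{o}s \cite{BE}, and Erd\H{o}s, Hajnal, S\'os and Szemer\'edi \cite{EHSS}. For general $p$, Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi \cite{EHSSS} predicted that an extremal $K_{pt+r+1}$-free graph has $t+1$ sparse parts, with density $r/p$ between two of them and density $1$ between all other pairs. This gives the following value.

\begin{conj}[\cite{EHSSS}]\label{conj}
For all $p\ge2$, $t\ge1$ and $0\le r<p$, we have $\Phi_p(pt+r+1)=t+\frac{r}{2p-r}$.
\end{conj}

They proved the case $r=0$, and the upper bound when $t=1$ and $r\le4$. Balogh and Lenz \cite{BL1,BL2} obtained lower bounds from products of Bollob\'as--Erd\H{o}s graphs. Liu, Reiher, Sharifzadeh and Staden \cite{LRSS} then used complex spheres to prove the conjectured lower bound for $r\le p/2$, and matched it for all $t$ when $r=1$ and $p\in\{3,4\}$. Upper bounds in several further individual cases are due to Balogh, Brada\v{c} and Lidick\'y \cite{BBL}.

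It was also discovered in \cite{LRSS} that Conjecture~\ref{conj} can fail, because $m$ parts with pairwise density $s/p$, where $s+m-2=r$, may do better than two parts with density $r/p$. For real $r\ge0$, put
\[
\psi(r)=\max_{m\in\ZZ,\ m\ge2}\Big(1-\frac1m\Big)(r-m+2).
\]
Small values are listed in Table~\ref{tab}. The results of \cite{LRSS} give $\varrho_p(p+r+1)\le\psi(r)/p$. For $r\ge5$, they give equality when an optimal $m$ is even, both $s=r-m+2$ and $p$ are powers of two, and $p\ge s^{m-1}$. This covers a sparse set of $r$ and of $p$, and only $t=1$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccccccc}
\toprule
$r$&1&2&3&4&5&6&7&8&9&10&11\\ \midrule
optimal $m$&2&2&2&2, 3&3&3&3&3&3&3, 4&4\\[2pt]
$\psi(r)$&$\frac12$&1&$\frac32$&2&$\frac83$&$\frac{10}3$&4&$\frac{14}3$&$\frac{16}3$&6&$\frac{27}4$\\
\bottomrule
\end{tabular}
\caption{Conjecture~\ref{conj} corresponds to always taking $m=2$.}\label{tab}
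\end{table}

Our main theorem determines the density for all $r$ and $t$ once $p$ is large, with no arithmetic condition on $p$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all integers $t,r\ge1$ and $p\ge\max\{2,r^C\}$,
\[
\Phi_p(pt+r+1)=t+\frac{\psi(r)}{p-\psi(r)}.
\]
In this range, Conjecture~\ref{conj} holds if and only if $r\le4$. In particular, it holds for $r=1$ and all $p$ and $t$.
\end{theorem}

For example, $\varrho_p(p+6)=\frac8{3p}$ for every large $p$, whereas the conjectured value is $\frac5{2p}$. Some polynomial lower bound on $p$ is necessary for the formula to hold (see Section~\ref{sec:remarks}). We do not determine the values outside the stated range. However, we show that the periodicity in Conjecture~\ref{conj} eventually appears in every residue class and for every $p$.

\begin{theorem}\label{periodic}
For all $p\ge2$ and $q\ge2p^3$, we have $\Phi_p(q+p)=\Phi_p(q)+1$.
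\end{theorem}

Thus, for each $p$, finitely many values determine the whole function $\varrho_p$.

We follow the strategy by which Gao, Jiang, Liu and Sankar \cite{GJLS} solved the problem of counting cliques when $p=2$. They pass to weighted graphs with no heavy clique, analyse a minimal extremal one by symmetrization, and realize it by placing an independently randomized Bollob\'as--Erd\H{o}s graph on each pair of parts. When $p>2$, a clique can meet a part in many different ways, so the pairs interact. Our main new ingredient is a graph of density exactly $s/p$, built from a lattice tiling, that is rigid enough to control this interaction. Random changes to the lattice take the place of the random rotations in \cite{GJLS}.

\paragraph{Organization.} Section~\ref{sec:reduction} relates $\varrho_p(q)$ to a weighted problem and contains the construction. Section~\ref{sec:weighted} treats the weighted problem. Theorems~\ref{main} and~\ref{periodic} are deduced in Section~\ref{sec:final}, and Section~\ref{sec:remarks} lists open questions.

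\paragraph{Notation.} Let $\TT=\RR/\ZZ$, and let $\tn{x}$ be the distance from $x$ to the nearest integer. Arguments of complex numbers lie in $\TT$, so that $z=|z|e^{2\pi i\arg z}$. Vectors are compared coordinatewise, $\bm v^+$ and $\bm v^-$ are the positive and negative parts of $\bm v=\bm v^+-\bm v^-$, and $\bm1$ is the all-ones vector. A set $T$ of nonnegative vectors is a \emph{down-set} if $\bm0\le\bm\tau'\le\bm\tau\in T$ implies $\bm\tau'\in T$. Logarithms are natural.

\section{Passing to Weighted Graphs}\label{sec:reduction}

We begin with the weighted analogues of edge density and clique number.

\begin{defn}
A \emph{weighted graph} $R=(V,w)$ is a finite set $V$ with a symmetric function $w:V^2\to[0,1]$ vanishing on the diagonal. Write $\bw=1-w$, so that $\bw(v,v)=1$. Let $d(R)$ be the maximum of $\sum_{u,v}y_uy_vw(u,v)$ over probability vectors $y$, and put $\phi(R)=1/(1-d(R))$. We set $\phi(\emptyset)=0$.
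\end{defn}

\begin{defn}
Fix $p\ge2$. For $v\in V$ and $S\subseteq V$, let
\[
g(v\mid S)=\prod_{u\in S:\ w(u,v)\le1-1/p}w(u,v).
\]
A \emph{weighted clique} is a sequence $v_1,\dots,v_k$ of distinct vertices with pairwise positive weights. Its \emph{size} is $\sum_{j=1}^k\lceil p\,g(v_j\mid\{v_1,\dots,v_{j-1}\})\rceil$. Let $\omega_p(R)$ be the largest size of a weighted clique.
\end{defn}

Every vertex of a weighted clique contributes at least $1$ to its size. The quantity $g(v\mid S)$ is nonincreasing in $S$, vanishes when $v\in S$, and satisfies
\begin{equation}\label{eq:g}
g(v\mid S)\ge\prod_{u\in S}w(u,v)\ge1-\sum_{u\in S}\bw(u,v).
\end{equation}

\subsection{Upper bound}

Embedding lemmas of the following kind go back to \cite{EHSS,EHSSS}; see also \cite{LRSS,GJLS}. Part (b) is needed only for Theorem~\ref{periodic}.

\begin{lemma}\label{lem:reduction}
Let $q>p\ge2$ and $0<\gamma<1$. There are $\delta,\beta'>0$ such that the following holds for large $n$. For every $n$-vertex $K_q$-free graph $G$ with $\alpha_p(G)\le\delta n$, there is a weighted graph $R$ with these properties.
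\begin{enumerate}[(a)]
\item $\omega_p(R)<q$ and $d(R)\ge2e(G)/n^2-2\gamma$.
\item Suppose that $S\ne\emptyset$ has pairwise positive weights and some vertex $v$ has $w(u,v)>1-1/p$ for all $u\in S$. Then $G$ has a $K_{q-p}$-free induced subgraph with $n'\ge\beta'n$ vertices and at least $(d(R[S])-\gamma)n'^2/2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=\gamma2^{-p-1}$ and $\eps=\beta^q/(10q)$. By the regularity lemma \cite{Reg}, there is $M=M(\eps)$ such that all but $\eps n$ vertices of $G$ can be split into equal parts $V_1,\dots,V_\ell$, where $1/\eps\le\ell\le M$ and all but $\eps\ell^2$ pairs are $\eps$-regular. Here a pair is $\eps$-regular if passing to subsets of relative size at least $\eps$ changes its edge density by less than $\eps$. Let $\delta=\eps/(2M)$.

Define $R$ on $\{1,\dots,\ell\}$ by $w(i,j)=\max\{d(V_i,V_j)-\gamma,0\}$ for regular pairs, and $w(i,j)=0$ otherwise. The uniform probability vector gives $2e(G)/n^2\le d(R)+\gamma+5\eps$, which is the density bound in (a).

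\begin{claim}
Let $v_1,\dots,v_k$ be a weighted clique with $k\le q$, and let $U_j\subseteq V_{v_j}$ have size at least $\beta^q|V_1|$ for each $j$. Then $U_k$ contains a clique of order at least $p\,g(v_k\mid\{v_1,\dots,v_{k-1}\})$ with at least $\beta|U_j|$ common neighbours in $U_j$ for every $j<k$.
\end{claim}

\begin{poc}
Write $w_j=w(v_j,v_k)$. By regularity, all but $q\eps|V_1|$ vertices of $U_k$ have at least $(w_j+\gamma/2)|U_j|$ neighbours in every $U_j$ with $j<k$. More than $\delta n$ vertices remain, so they contain a $K_p$.

We shrink this clique once for each $j<k$. Suppose that it currently has $a$ vertices. By averaging, at least $\gamma|U_j|/2$ vertices of $U_j$ have at least $aw_j$ neighbours in it. Hence some $\lceil aw_j\rceil$ of its vertices have at least $\beta|U_j|$ common neighbours in $U_j$, and we keep these. If $w_j>1-1/p$, then $\lceil aw_j\rceil=a$. So the final clique has the required order.
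\end{poc}

If $\omega_p(R)\ge q$, there is a weighted clique $v_1,\dots,v_k$ of size at least $q$ with $k\le q$. Apply the claim to $v_k,v_{k-1},\dots,v_1$ in turn, each time passing to the common neighbourhoods. This produces a $K_q$ in $G$, a contradiction. So (a) holds.

For (b), note that $|S|+1<q$ by (a). The claim gives a $K_p$ in $V_v$ whose common neighbourhood $U_u\subseteq V_u$ has size at least $\beta|V_1|$ for each $u\in S$. The union of these sets is $K_{q-p}$-free, and $d(U_u,U_{u'})\ge w(u,u')$ by regularity. Let $y$ attain $d(R[S])$, and keep $\lfloor y_u\beta|V_1|\rfloor$ random vertices of each $U_u$. The expected number of edges is at least $d(R[S])(\beta|V_1|)^2/2-O(n)$, so (b) holds with $\beta'=\beta/(3M)$.
\end{proof}

\subsection{Lower bound: the tiles}

The rest of this section is devoted to the following construction.

\begin{theorem}\label{thm:construction}
There is an absolute constant $C_1$ such that, for all integers $m\ge2$, $s\ge1$ and $p\ge(ms)^{C_1}$,
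\[
\varrho_p(p+s+m-1)\ge\Big(1-\frac1m\Big)\frac sp.
\]
\end{theorem}

The graph will have $m$ parts. Let $\mathcal E$ be the set of pairs from $\{1,\dots,m\}$, and put
\[
\nu=\tfrac1{100},\qquad B=1000,\qquad D=\lceil200\log(ms)\rceil,\qquad N=10^6Ds.
\]
Choose $C_1$ so that $p\ge N^2B^D$. Coordinates of $\RR^{D+1}$ and $\TT^{D+1}$ are indexed by $0,\dots,D$.

For each $e\in\mathcal E$ we shall choose a homomorphism $\theta_e=(\theta_{e,k})_k:\ZZ_p\to\TT^{D+1}$ and a set $T_e$. Call $c\in\ZZ_p$ \emph{$e$-short} if the representative $\bm v\in(-\frac12,\frac12]^{D+1}$ of $\theta_e(c)$ satisfies $\bm v^+,\bm v^-\in T_e$.

\begin{lemma}\label{lem:tiles}
There are homomorphisms $\theta_e$ and Borel down-sets $T_e\subseteq[0,\nu]^{D+1}$ of volume $s/p$ with the following properties.
\begin{enumerate}[label=\rm({\bfseries T\arabic*})]
\item\label{T1} For a product of closed arcs of lengths $l_0,\dots,l_D\le1$, the number of $c\in\ZZ_p$ that $\theta_e$ maps into it is at most $p\prod_k\min\{1,l_k+\nu\}$ and at least $p\prod_k\max\{0,l_k-\nu\}$.
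\item\label{T2} If all differences of elements of $J\subseteq\ZZ_p$ are $e$-short, then $|J|\le s$.
\item\label{T3} Let $e,e',f\in\mathcal E$ be distinct. If $c\ne0$ is $e$-short and $c'\ne0$ is $e'$-short, then for some $k$ both $\tn{\theta_{f,k}(c)}$ and $\tn{\theta_{f,k}(c')}$ are at least $\frac13-2\nu$.
\end{enumerate}
\end{lemma}

We obtain $T_e$ by minimizing a linear function on each coset of a lattice. This is a classical way to produce a fundamental domain that is a down-set; compare \cite{WC}.

\begin{proof}
First we choose numbers $u_{e,k}\in\{0,\dots,s-1\}$, for $e\in\mathcal E$ and $1\le k\le D$, with the following property. For all distinct $e,e',f$ and all nonzero $j,j'\in\ZZ_s$, some $k$ satisfies
\begin{equation}\label{eq:twist}
\tn{(u_{f,k}-u_{e,k})j/s}\ge\tfrac13\quad\text{and}\quad\tn{(u_{f,k}-u_{e',k})j'/s}\ge\tfrac13.
\end{equation}
Choose them independently and uniformly. The two points in \eqref{eq:twist} are then independent and uniform on nontrivial finite subgroups of $\TT$, and at least a fifth of any such subgroup lies in $[\frac13,\frac23]$. So the probability of failure is at most $m^6s^2(24/25)^D<1$.

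Define $\bm n_e\in\ZZ^{D+1}$ by $n_{e,0}=s$ and $n_{e,k}=NB^k+u_{e,k}$ for $k\ge1$. Let $\theta_e(c)=c\bm n_e/p$ modulo $1$. Let $\Lambda_e$ be the lattice generated by $\Lambda_0=s\ZZ\times\ZZ^D$ and $\bm n_e/p$. Coordinate $0$ shows that $\Lambda_0$ has index $p$ in $\Lambda_e$, so $\Lambda_e$ has covolume $s/p$.

Fix a linear function $L(\bm\tau)=\sum_kL_k\tau_k$ with rationally independent coefficients, where $L_0\in[500D,1000D]$ and $L_k\in[1,2]$ for $k\ge1$. It is injective on $\Lambda_e$. Put
\[
T_e=\{\bm\tau\ge\bm0:\text{ no $\bm\lambda\in\Lambda_e$ has $L(\bm\lambda)>0$ and $\bm\tau-\bm\lambda\ge\bm0$}\}.
\]
This is a Borel down-set. It contains exactly one point of each coset of $\Lambda_e$, namely the nonnegative point with the least value of $L$. Hence its volume is $s/p$.

To prove $T_e\subseteq[0,\nu]^{D+1}$, it suffices to find for each $k$ a vector $\bm\lambda\in\Lambda_e$ with $L(\bm\lambda)>0$, $\lambda_k\le\nu$, and $\lambda_j\le0$ for all $j\ne k$.

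For $k=0$, take an integer $c$ with $\nu/2\le cs/p\le\nu$, and shift coordinates $1,\dots,D$ of $c\bm n_e/p$ by integers into $(-1,0]$. Then $L(\bm\lambda)\ge2.5D-2D>0$.

For $k\ge1$, let $\sigma$ be the least multiple of $1/p$ that is at least $(1-\nu)/(NB^k)$. Then $\sigma\le1/N$, and for $j\ge1$,
\[
\sigma n_{e,j}=(1-\nu)B^{j-k}+\eps_j,\qquad\text{where}\quad0\le\eps_j\le\frac{NB^j}p+\sigma u_{e,j}\le\frac sN.
\]
For $j>k$ the number $(1-\nu)B^{j-k}$ is an integer. So adding integers to the coordinates of $-\sigma\bm n_e$ gives a vector $\bm\lambda\in\Lambda_e$ with
\[
\lambda_0=-\sigma s,\qquad\lambda_j=-(1-\nu)B^{j-k}-\eps_j\ \ (1\le j<k),\qquad\lambda_k=\nu-\eps_k,\qquad\lambda_j=-\eps_j\ \ (j>k).
\]
It satisfies $L(\bm\lambda)\ge\nu-\frac2{B-1}-\frac{1002Ds}N>0$, as required.

\smallskip
We now check \ref{T1}. The $p$ sets $c\bm n_e/p+T_e$ partition $\RR^{D+1}/\Lambda_0$, which is an $s$-fold cover of $\TT^{D+1}$. So the sets $\theta_e(c)+T_e$, each of volume $s/p$, cover every point of $\TT^{D+1}$ exactly $s$ times. Those with $\theta_e(c)$ in the given box lie in the box obtained by extending each arc by $\nu$ on the right. They include all those that meet the box obtained by shortening each arc by $\nu$ on the left. Comparing volumes gives both bounds.

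Next let $c\ne0$ be $e$-short, with representative $\bm v$. Then $|v_k|\le\nu$ for all $k$, and viewing $c$ as an integer,
\begin{equation}\label{eq:short}
\frac cp=\frac{j+v_0}s\qquad\text{for an integer $j$ not divisible by $s$.}
\end{equation}
Indeed, $j=cs/p-v_0$ is an integer. If $s\mid j$, then $\bm v\in\Lambda_e$. The points $\bm v^+,\bm v^-\in T_e$ then lie in one coset, so they coincide. This gives $\bm v=\bm0$ and $p\mid c$, a contradiction.

For \ref{T2}, translate $J$ so that $0\in J$. By \eqref{eq:short}, each point $c/p\in\TT$ with $c\in J$ is within $\nu/s$ of a multiple of $1/s$, and distinct such points are at distance at least $(1-\nu)/s$. Hence $|J|\le s$.

For \ref{T3}, equation \eqref{eq:short} gives $\theta_{f,k}(c)=v_k+(u_{f,k}-u_{e,k})(j+v_0)/s$ for $k\ge1$. This is within $2\nu$ of $(u_{f,k}-u_{e,k})j/s$. The same holds for $c'$, so \ref{T3} follows from \eqref{eq:twist}.
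\end{proof}

\subsection{Lower bound: the graph}

As in \cite{LRSS}, the copies of $K_p$ inside a part will be approximate orbits of a complex rotation of order $p$. As in \cite{BL1,BL2}, we work on a product of spheres. We use concentration of measure in the following form.

\begin{lemma}[see {\cite[Chapter 6]{MS}}]\label{lem:conc}
For every $\ell\ge1$ and $\eps>0$ there is $K$ such that the following holds for all $h\ge2$. In the product of $\ell$ unit spheres of $\mathbb C^h$, with the Euclidean metric and the uniform probability measure, the $K/\sqrt h$-neighbourhood of any Borel set of measure at least $\eps$ has measure greater than $1-\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Fix $0<\delta<1/p$, and choose $0<\mu\le\nu$ with $4(D+1)\mu\le\delta$. Let $X$ be a product of unit spheres of $\mathbb C^h$, with one factor for each $(e,k)\in\mathcal E\times\{0,\dots,D\}$ and one extra factor. Take $K$ from Lemma~\ref{lem:conc} with $\eps=\delta/2$, and put $\eta=4K/\sqrt h$. Choose $h$ so large that
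\[
\eta<1/p\qquad\text{and}\qquad4\eta^2\sqrt h<\mu^2.
\]
Let $\Gamma:X\to X$ multiply factor $(e,k)$ by $\exp(2\pi i\theta_{e,k}(1))$ and the extra factor by $\exp(2\pi i/p)$. This is a measure-preserving isometry of order $p$. The extra factor ensures that $\|x-\Gamma^cx\|\ge4/p$ for all $x\in X$ and all nonzero $c\in\ZZ_p$.

Let each of $V_1,\dots,V_m$ consist of $n$ independent uniform points of $X$, where $n$ is large. For $x,y\in X$, write $Z_{e,k}(x,y)=\sqrt h\,x_{e,k}\cdot y_{e,k}$, where the dot denotes the symmetric bilinear form $\sum_la_lb_l$ on $\mathbb C^h$. Let $T_e'=\{\bm\tau\ge\bm0:\bm\tau+\mu\bm1\in T_e\}$. Define $G$ as follows.
\begin{itemize}
\item[(a)] Join $x,x'\in V_i$ if $\|x'-\Gamma^cx\|\le\eta$ for some nonzero $c\in\ZZ_p$.
\item[(b)] For $e=\{i,j\}$, join $x\in V_i$ to $y\in V_j$ if $|Z_{e,k}(x,y)|\ge\mu$ for all $k$ and $(\arg Z_{e,k}(x,y))_k\in T'_e$ modulo $1$.
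\end{itemize}

We first estimate the density. For random $x,y$, the vector of arguments in (b) is uniform on $\TT^{D+1}$. Also $\Pr[|Z_{e,k}|<\mu]=1-(1-\mu^2/h)^{h-1}\le\mu$, and $T'_e$ has volume at least $s/p-(D+1)\mu$. So a cross pair is an edge with probability at least $s/p-\delta/2$. By Chebyshev's inequality, with high probability every pair of parts has density at least $s/p-\delta$.

Next we bound $\alpha_p(G)$. Partition $X$ into finitely many Borel cells of diameter at most $\eta/4$. With high probability, each cell contains at most twice its expected number of points from each $V_i$. A set $U\subseteq V_i$ with $|U|\ge\delta n$ then meets cells of total measure at least $\delta/2$. By Lemma~\ref{lem:conc}, its $\eta/2$-neighbourhood has measure greater than $1-1/p$, and so contains a whole orbit $\{\Gamma^cx:c\in\ZZ_p\}$. Choosing a point of $U$ within $\eta/2$ of each $\Gamma^cx$ gives a $K_p$. Hence $\alpha_p(G)\le\delta mn$.

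Since $\delta$ is arbitrary, it remains to prove that every clique $Q$ of $G$ has at most $p+s+m-2$ vertices.

In each part that meets $Q$, fix a vertex $x_0\in Q$ and give it the label $0$. Give every other vertex $x$ of $Q$ in that part a nonzero label $a\in\ZZ_p$ with $\|x-\Gamma^ax_0\|\le\eta$. Two vertices with the same label would be within distance $2\eta$, whereas adjacent vertices in a part are at distance at least $4/p-\eta>2\eta$. So the labels in a part are distinct. Let $I_i\subseteq\ZZ_p$ be the set of labels used in $V_i$.

Consider a pair $e=\{i,j\}$ with $I_i,I_j\neq\emptyset$, and denote the vertices of $Q$ in these two parts by $x_a$ $(a\in I_i)$ and $y_b$ $(b\in I_j)$. Put $z_k(a,b)=Z_{e,k}(\Gamma^{-a}x_a,\Gamma^{-b}y_b)$. By (b), there are vectors $\bm\tau(a,b)\in T'_e\subseteq[0,\nu]^{D+1}$ such that
\begin{equation}\label{eq:arg}
|z_k(a,b)|\ge\mu\qquad\text{and}\qquad\arg z_k(a,b)=\tau_k(a,b)-\theta_{e,k}(a)-\theta_{e,k}(b).
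\end{equation}
The points $\Gamma^{-a}x_a$ are within $2\eta$ of each other, and so are the points $\Gamma^{-b}y_b$. By bilinearity and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:flat}
|z_k(a,b)+z_k(a',b')-z_k(a,b')-z_k(a',b)|\le4\eta^2\sqrt h<\mu^2.
\end{equation}
Our first claim is a version of the rhombus lemma of Bollob\'as and Erd\H{o}s \cite{BE}.

\begin{claim}\label{clm:rhombus}
For all $a,a'\in I_i$, $b,b'\in I_j$ and $k$, we have $\tn{\theta_{e,k}(a-a')}+\tn{\theta_{e,k}(b-b')}<\frac12+2\nu$.
\end{claim}

\begin{poc}
Swapping labels if necessary, write $\theta_{e,k}(a-a')=\alpha$ and $\theta_{e,k}(b-b')=\beta$ with $\alpha,\beta\in[0,\frac12]$. By \eqref{eq:arg}, after a common rotation, $z_k(a,b)$ and $z_k(a',b')$ have arguments within $\nu/2$ of $\pm(\alpha+\beta)/2$, and the other two numbers in \eqref{eq:flat} have arguments within $\nu/2$ of $\pm(\alpha-\beta)/2$.

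Suppose that $\alpha+\beta\ge\frac12+2\nu$. Then $|\alpha-\beta|\le\frac12-2\nu$. So the first two numbers have real part at most $-\mu\sin(\pi\nu)$, and the other two have real part at least $\mu\sin(\pi\nu)$. As $\sin(\pi\nu)\ge\mu$, this contradicts \eqref{eq:flat}.
\end{poc}

The second claim is where we use that $T_e$ is a down-set.

\begin{claim}\label{clm:short}
Suppose that $\theta_e(I_i)$ meets every product of closed arcs of length $\frac12-\nu$. Then $b-b'$ is $e$-short for all $b,b'\in I_j$.
\end{claim}

\begin{poc}
Let $\bm v$ be the representative of $\theta_e(b-b')$, and choose $\sigma_k\in\{\pm1\}$ with $\sigma_kv_k=|v_k|$. By assumption, each set $\theta_{e,k}(I_i)$ contains two points at distance at least $\frac14$. So Claim~\ref{clm:rhombus} gives $|v_k|\le\frac14+2\nu$.

Fix $a_0\in I_i$ and put $\zeta_k=z_k(a_0,b')-z_k(a_0,b)$. The inequality $\sigma_k\operatorname{Im}(\zeta_k\overline z)\le0$ holds whenever $\arg z$ lies in a certain closed half-circle. By \eqref{eq:arg}, it holds for $z=z_k(a,b)$ whenever $\theta_{e,k}(a)$ lies in a certain closed arc of length $\frac12-\nu$. Hence a single $a\in I_i$ satisfies it for all $k$.

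Write $z_k=z_k(a,b)$, $z_k'=z_k(a,b')$, $\bm\tau=\bm\tau(a,b)$ and $\bm\tau'=\bm\tau(a,b')$. By \eqref{eq:flat} we have $|z'_k-z_k-\zeta_k|<\mu^2$, so
\[
\sigma_k\operatorname{Im}(z'_k\overline{z_k})=\sigma_k\operatorname{Im}\big((z'_k-z_k)\overline{z_k}\big)<\mu^2|z_k|\le\mu|z_k||z'_k|.
\]
The argument of $z'_k\overline{z_k}$ is $v_k+\tau'_k-\tau_k$. Therefore $\gamma_k=|v_k|+\sigma_k(\tau'_k-\tau_k)$ satisfies $\sin(2\pi\gamma_k)<\mu$. Since $\gamma_k\le\frac14+3\nu$, this forces $\gamma_k<\mu$. Thus $v_k\le\tau_k+\mu$ when $\sigma_k=1$, and $-v_k\le\tau'_k+\mu$ when $\sigma_k=-1$. It follows that
\[
\bm v^+\le\bm\tau+\mu\bm1\in T_e\qquad\text{and}\qquad\bm v^-\le\bm\tau'+\mu\bm1\in T_e,
\]
and so $\bm v^+,\bm v^-\in T_e$.
\end{poc}

We may assume that $|Q|>p$ and that $I_1$ is the largest label set, so $|I_1|\ge p/m$. We show that $I_1$ is nearly all of $\ZZ_p$. Take $j\ne1$ with $I_j\neq\emptyset$, and let $e=\{1,j\}$. Let $\alpha_k$ and $\beta_k$ be the diameters of $\theta_{e,k}(I_1)$ and $\theta_{e,k}(I_j)$, and put $l_k=\min\{1,2\alpha_k+\nu\}$.

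A set of diameter $\alpha$ lies in an arc of length $2\alpha$. So \ref{T1} gives $\prod_kl_k\ge1/m$, and hence $\sum_k(1-l_k)\le\log m$. By Claim~\ref{clm:rhombus}, $2\beta_k+\nu\le1-l_k+6\nu$. Now \ref{T1} and the AM--GM inequality yield
\[
|I_j|\le p\Big(\frac{\log m}{D+1}+6\nu\Big)^{D+1}\le p\,10^{-(D+1)}.
\]
As $|Q|>p$, we get $|\ZZ_p\setminus I_1|<mp\,10^{-(D+1)}<p(\frac12-2\nu)^{D+1}$.

By the lower bound in \ref{T1}, Claim~\ref{clm:short} therefore applies with $i=1$. For each $j\ne1$, all differences in $I_j$ are $\{1,j\}$-short, and \ref{T2} gives $|I_j|\le s$. Finally, suppose that $|I_j|,|I_{j'}|\ge2$ for distinct $j,j'\ne1$. Apply \ref{T3} to a nonzero difference from each set, with $f=\{j,j'\}$. Since $\frac23-4\nu>\frac12+2\nu$, this contradicts Claim~\ref{clm:rhombus} for the pair $f$. Hence $|Q|\le p+s+(m-2)$.
\end{proof}

\section{Solving the weighted problem}\label{sec:weighted}

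The aim of this section is the following bound. For $t=1$, the corresponding bound on $\varrho_p$ is in \cite{LRSS}.

\begin{theorem}\label{thm:weighted}
There is an absolute constant $C_2$ with the following property. Let $t,r\ge1$ and $p\ge2$, and suppose that $r=1$ or $p\ge C_2r^4$. Then every weighted graph $R$ with $\omega_p(R)\le pt+r$ satisfies
\[
\phi(R)\le t+\frac{\psi(r)}{p-\psi(r)}.
\]
\end{theorem}

\subsection{Minimal weighted graphs and greedy orderings}

Call $R$ \emph{minimal} if $\phi(R-v)<\phi(R)$ for every vertex $v$. Every weighted graph has a minimal induced subgraph with the same value of $\phi$. We start with the usual symmetrization, as in \cite{MoSt,GJLS}, but keep track of its cost.

\begin{lemma}\label{lem:minimal}
If $R$ is minimal, there are numbers $x_v\in(0,1]$ such that
\begin{equation}\label{eq:regular}
\sum_vx_v=\phi(R)\qquad\text{and}\qquad\sum_vx_v\bw(u,v)=1\quad\text{for every }u.
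\end{equation}
Moreover, for all distinct $u,v$,
\begin{equation}\label{eq:cost}
\phi(R)-\phi(R-v)\le\min\{1,2w(u,v)\}\,x_v^2.
\end{equation}
In particular, $w(u,v)>0$ and $\omega_p(R-v)\le\omega_p(R)-1$.
\end{lemma}

\begin{proof}
Let $P(x)=\sum_{u,v}x_ux_v\bw(u,v)$ and $F(x)=2\sum_vx_v-P(x)$. Optimizing along rays shows that $\phi(R)=\max_{x\ge0}F(x)$. By minimality, a maximizer $x$ has only positive entries. So the gradient of $F$ vanishes at $x$, which gives \eqref{eq:regular}, and also $F(x')=\phi(R)-P(x'-x)$ for every $x'$.

To get \eqref{eq:cost}, obtain $x'$ from $x$ either by deleting the weight of $v$ or by moving it to $u$. Minimality now forces $w(u,v)>0$. Hence $v$ can be appended to any weighted clique of $R-v$.
\end{proof}

For minimal $R$, fix such an $x$ and write $\Delta=\omega_p(R)/p-\phi(R)$. Given an ordering $v_1,\dots,v_n$ of $V$, put $g_k(v)=g(v\mid\{v_1,\dots,v_k\})$. The ordering is \emph{greedy} if each $v_k$ maximizes $g_{k-1}$. Any vertex can start a greedy ordering. For a greedy ordering, put
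\[
a_k=\frac{\lceil p\,g_{k-1}(v_k)\rceil}p\qquad\text{and}\qquad\lambda_v=\sum_{k=1}^na_k\bw(v_k,v)-1.
\]
Then $1=a_1\ge\dots\ge a_n\ge1/p$ and $\sum_ka_k\le\omega_p(R)/p$.

\begin{lemma}\label{lem:greedy}
Every greedy ordering of a minimal weighted graph has the following properties.
\begin{enumerate}[label=\rm({\bfseries G\arabic*})]
\item\label{G1} $\lambda_{v_j}\ge\sum_{k>j}a_k\bw(v_j,v_k)\ge0$ for every $j$.
\item\label{G2} $\sum_vx_v\lambda_v=\sum_ka_k-\phi(R)\le\Delta$.
\item\label{G3} $\sum_ka_k(1-a_k)\le\sum_v\lambda_v$.
\item\label{G4} $\sum_vx_vg_j(v)\le\sum_{k>j}a_k$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $v$ and $k$, we have $g_{k-1}(v)-g_k(v)\le g_{k-1}(v)\bw(v_k,v)\le a_k\bw(v_k,v)$. Sum this over $k\le j$ with $v=v_j$. Since $g_0(v_j)=1$ and $g_j(v_j)=0$, we get \ref{G1}. Summing instead over $k>j$ and using \eqref{eq:regular} gives \ref{G4}. Property \ref{G2} is immediate from \eqref{eq:regular}. Finally, \eqref{eq:g} gives $1-a_k\le\sum_{j<k}\bw(v_j,v_k)$, so \ref{G3} follows from \ref{G1}.
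\end{proof}

Properties \ref{G1} and \ref{G2} show that $\Delta\ge0$. Thus every weighted graph satisfies
\begin{equation}\label{eq:basic}
\phi(R)\le\omega_p(R)/p,
\end{equation}
which is the weighted form of the bound $\varrho_p(q)\le1-\frac p{q-1}$ from \cite{EHSSS}.

\subsection{Proof of Theorem~\ref{thm:weighted} for $r=1$}

Suppose that $R$ is minimal, $\omega_p(R)\le pt+1$ and $\phi(R)>t+\frac1{2p-1}$. Then
\begin{equation}\label{eq:r1}
p\Delta<\frac{p-1}{2p-1}.
\end{equation}
By Lemma~\ref{lem:minimal} and \eqref{eq:basic}, we have $\phi(R-v)\le t$, and so $x_v^2>1/(2p-1)$ for every $v$. Take a greedy ordering. By \ref{G1} and \ref{G2}, the integer $p\sum_ka_k$ exceeds $pt$, so it equals $pt+1$. Let $z=v_n$ and $A=pa_n$.

Suppose first that $p\ge3$ and $A\ge p/2$. Since $\sum_k(1-a_k)=n-t-1/p\ge1-1/p$, properties \ref{G2} and \ref{G3} give $p\Delta\ge\frac{p-1}{2\sqrt{2p-1}}$. This contradicts \eqref{eq:r1}.

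Otherwise, either $p=2$ and $A=1$, or $p\ge3$ and $1\le A\le(p-1)/2$. By \ref{G1}, \ref{G2} and \eqref{eq:regular},
\[
p\Delta\ge A\sum_{v\ne z}x_v\bw(v,z)=A(1-x_z).
\]
Now apply \ref{G1} and \ref{G2} to a second greedy ordering, one that starts with $z$. Together with \eqref{eq:g}, they give
\[
p\Delta\ge x_z\sum_{v\ne z}\bw(v,z)\ge x_z\Big(1-\frac Ap\Big).
\]
Combining the two bounds, $1\le p\Delta\big(\frac1A+\frac p{p-A}\big)$. The bracket is convex in $A$. It equals $\frac{2p-1}{p-1}$ at $A=1$, and for $p\ge3$ it equals $2+\frac4{p^2-1}\le\frac{2p-1}{p-1}$ at $A=\frac{p-1}2$. This again contradicts \eqref{eq:r1}.\qed

\subsection{Proof of Theorem~\ref{thm:weighted} for $p\ge C_2r^4$}

The function $\psi$ is a maximum of affine functions with slopes in $[\frac12,1)$, and $\psi(0)=0$. So it is increasing, $1$-Lipschitz, convex and superadditive. Writing $\Psi(r)=\psi(r)/(p-\psi(r))$, we also have $\Psi(r)-\Psi(r-1)\ge1/(2p)$.

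We use induction on $r$, with \eqref{eq:basic} as the case $r=0$. Suppose that $R$ is minimal, $\omega_p(R)\le pt+r$ and $\phi(R)>t+\Psi(r)$. The induction hypothesis applies to each $R-v$, so \eqref{eq:cost} gives
\begin{equation}\label{eq:heavy}
x_v^2\ge\frac1{2p}\qquad\text{and}\qquad w(u,v)x_v^2\ge\frac1{4p}\qquad\text{for all distinct }u,v.
\end{equation}
Put $\xi=\min_vx_v$ and $\eps=r/(p\xi)$. Then $r/p\le\eps\le r\sqrt{2/p}$, so $\eps\le10^{-3}$ if $C_2$ is large. We first show that $R$ is close to a join of $t$ sparse pieces.

\begin{claim}\label{clm:classes}
There is a partition $V=B_1\cup\dots\cup B_t$ such that $X_i=\sum_{v\in B_i}x_v$ satisfies $|X_i-1|\le6\eps$ for each $i$, and all edge weights inside the classes are at most $14\eps$. Moreover, $\xi\ge1/(56r)$, $\eps\le56r^2/p$ and $|V|-t\le112r^2$.
\end{claim}

\begin{poc}
Take a greedy ordering. Since $\Delta<r/p$, property \ref{G2} gives $\sum_v\lambda_v\le\eps$. By \ref{G3}, $\sum_k\min\{a_k,1-a_k\}\le2\eps$. As $t<\sum_ka_k\le t+\eps$, exactly $t$ of the $a_k$ exceed $\frac12$, and
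\begin{equation}\label{eq:split}
\sum_{k\le t}(1-a_k)+\sum_{k>t}a_k\le2\eps.
\end{equation}
In particular, $|V|-t\le2\eps p$.

Let $v\notin\{v_1,\dots,v_t\}$. Then
\[
\prod_{j\le t}w(v_j,v)\le g_t(v)\le a_{t+1}\le2\eps\qquad\text{and}\qquad\sum_{j\le t}\bw(v_j,v)\le\frac{1+\lambda_v}{1-2\eps}\le1+4\eps.
\]
Since $w\ge4^{-(1-w)}$ on $[\frac12,1]$, these inequalities force $w(v_i,v)<\frac12$ for some $i\le t$. The sum of $\bw(v_j,v)$ over the other $j\le t$ is then at most $w(v_i,v)+4\eps\le\frac23$. So \eqref{eq:g} gives $g_t(v)\ge w(v_i,v)/3$, and hence
\begin{equation}\label{eq:assign}
w(v_i,v)\le3g_t(v)\le6\eps\qquad\text{and}\qquad\sum_{j\le t,\ j\ne i}\bw(v_j,v)\le10\eps.
\end{equation}
Put $v$ in $B_i$. Also put $v_i$ in $B_i$ for each $i\le t$.

By \eqref{eq:regular} with $u=v_i$, we have $X_i-1\le\sum_{v\in B_i}x_vw(v_i,v)$. By \eqref{eq:assign}, \ref{G4} and \eqref{eq:split}, the right-hand sides sum to at most $6\eps$. Since $\sum_iX_i>t$, it follows that $|X_i-1|\le6\eps$ for every $i$.

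Let $u,v\in B_i\setminus\{v_i\}$ be distinct. Consider the weighted clique that consists of $v_1,\dots,v_t$ without $v_i$, followed by $u$ and $v$. Its size is at most $p(t+\eps)$, so
\[
(t-1-2\eps)+(1-10\eps)+(1-10\eps)w(u,v)\le t+\eps.
\]
Thus $w(u,v)\le14\eps$. Pairs containing $v_i$ are covered by \eqref{eq:assign}.

Finally, take $v$ with $x_v=\xi$. If $v$ is alone in its class, then $\xi\ge1-6\eps$. Otherwise \eqref{eq:heavy} gives $14\eps\xi^2\ge1/(4p)$, that is, $\xi\ge1/(56r)$. The bounds on $\eps$ and $|V|-t$ follow.
\end{poc}

Edge weights below $1$ between the classes may reduce $\omega_p(R)$. We finish by showing that they cost more density than this saving is worth.

For $v\in B_i$ let $y_v=x_v/X_i$. Choose $u_i\in B_i$ according to $y$, independently for each $i$, and put
\[
\rho_i=\sum_{u,v\in B_i}y_uy_vw(u,v),\qquad\rho=\sum_i\rho_i,\qquad E=\sum_{i<j}\EE\,\bw(u_i,u_j).
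\]
Let $\mathcal N$ be the set of $i$ with $m_i=|B_i|\ge2$. Then $\rho_i=0$ for $i\notin\mathcal N$, so Claim~\ref{clm:classes} gives $\rho\le112r^2\cdot14\eps\le\frac1{100}$ when $C_2$ is large.

Taking the expectation of \eqref{eq:regular} with $u=u_i$ gives
\[
1=X_i(1-\rho_i)+\sum_{j\ne i}X_j\,\EE\,\bw(u_i,u_j).
\]
Solving for $X_i$ and summing over $i$, we obtain
\begin{equation}\label{eq:phi}
\phi(R)\le\sum_i\frac1{1-\rho_i}-2(1-6\eps)E\le t+\frac\rho{1-\rho}-1.9E.
\end{equation}

For $i\in\mathcal N$ and $u\in B_i$, let $\sigma(u)=\max_{v\in B_i}w(u,v)$. Choose $u_i'\in B_i\setminus\{u_i\}$ with $w(u_i,u'_i)=\sigma(u_i)$. Form a weighted clique by listing $u_1,\dots,u_t$, then the vertices $u_i'$, and then all remaining vertices. Let $W$ be the sum of $\bw(u,v)$ over unordered pairs lying in different classes. By \eqref{eq:g} and the bound $\sigma\le14\eps$, the size of this weighted clique, divided by $p$, is at least
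\[
\Big(t-\sum_{i<j}\bw(u_i,u_j)\Big)+\Big(\sum_{i\in\mathcal N}\sigma(u_i)-28\eps W\Big)+\sum_{i\in\mathcal N}\frac{m_i-2}p.
\]
Since $y_v\ge\xi/2$, we have $W\le4E/\xi^2$. Also $\eps/\xi^2\le56^3r^4/p$, so $28\eps W\le E/2$ when $C_2$ is large. Put $r_i=p\,\EE\sigma(u_i)+m_i-2$. Taking expectations and using $\omega_p(R)\le pt+r$, we find
\begin{equation}\label{eq:ri}
\sum_{i\in\mathcal N}r_i\le r+1.5pE.
\end{equation}

Next we bound $\rho_i$ in terms of $r_i$. Let $S_\tau=\{u\in B_i:\sigma(u)>\tau\}$. Since $w(u,v)\le\min\{\sigma(u),\sigma(v)\}$, the Cauchy--Schwarz inequality gives
\[
\rho_i\le\int_0^1\sum_{\substack{u,v\in S_\tau\\u\ne v}}y_uy_v\,d\tau\le\Big(1-\frac1{m_i}\Big)\int_0^1\Big(\sum_{u\in S_\tau}y_u\Big)^2d\tau\le\Big(1-\frac1{m_i}\Big)\EE\sigma(u_i)\le\frac{\psi(r_i)}p.
\]
By \eqref{eq:ri} and the properties of $\psi$, it follows that $\rho\le\psi(r)/p+1.5E$. The function $z/(1-z)$ is increasing, with derivative at most $1.03$ on $[0,\frac1{100}]$. Hence $\rho/(1-\rho)\le\Psi(r)+1.6E$. Now \eqref{eq:phi} gives $\phi(R)\le t+\Psi(r)$, a contradiction.\qed

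\section{Exact values and eventual periodicity}\label{sec:final}

Erd\H{o}s and Rogers \cite{ER} constructed $K_{p+1}$-free $n$-vertex graphs with $\alpha_p=o(n)$. Join such a graph completely to a near-extremal graph for $\varrho_p(q)$, with their orders in the ratio $1:\Phi_p(q)$. The result is $K_{q+p}$-free and shows that
\begin{equation}\label{eq:join}
\Phi_p(q+p)\ge\Phi_p(q)+1\qquad\text{for all }q>p.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}

Choose $C$ so that $r^C\ge\max\{C_2r^4,r^{2C_1}\}$ for all $r\ge2$. The upper bound follows from Lemma~\ref{lem:reduction}(a) and Theorem~\ref{thm:weighted}, on letting $\gamma\to0$.

By \eqref{eq:join}, it suffices to prove the lower bound for $t=1$, where it reads $\varrho_p(p+r+1)\ge\psi(r)/p$. Liu, Reiher, Sharifzadeh and Staden \cite[Theorem 1.1]{LRSS} proved that $\varrho_p(p+r+1)\ge r/(2p)$ whenever $1\le r\le p/2$, which covers $r=1$. For $r\ge2$, let $m$ attain $\psi(r)$ and put $s=r-m+2$. Then $s\ge1$ and $ms\le(r+2)^2/4\le r^2$, so Theorem~\ref{thm:construction} gives the bound.

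Finally, the formula agrees with Conjecture~\ref{conj} exactly when $\psi(r)=r/2$. Since
\[
\Big(1-\frac1m\Big)(r-m+2)-\frac r2=\frac{(m-2)(r-2m+2)}{2m},
\]
this happens if and only if $r\le4$.\qed

\subsection{Proof of Theorem~\ref{periodic}}

Here no construction is needed. We show that a near-extremal graph has a part that can be removed.

\begin{lemma}\label{lem:apex}
Let $R$ be minimal with $\phi(R)>2p^2\Delta$. Then some vertex $v$ satisfies $w(u,v)>1-1/p$ for all $u\ne v$.
\end{lemma}

\begin{proof}
Call two distinct vertices \emph{partners} if the weight between them is at most $1-1/p$, and suppose that every vertex has a partner. In any greedy ordering, a vertex $v$ with a later partner has $\lambda_v\ge1/p^2$ by \ref{G1}. By \ref{G2}, such vertices have total $x$-weight at most $p^2\Delta$.

Fix one greedy ordering, and let $Z$ be the set of vertices with no later partner. No two vertices of $Z$ are partners, so there is a second greedy ordering that begins with $Z$. In this ordering every vertex of $Z$ has a later partner. Thus both $Z$ and its complement have weight at most $p^2\Delta$, contradicting \eqref{eq:regular}.
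\end{proof}

Let $q\ge2p^3$, and write $q+p=pt+r+1$ with $0\le r<p$. Then $t\ge2p^2$, and $\Phi_p(q+p)\ge t$ by \eqref{eq:join}. Fix a small $\gamma>0$, and take $\delta,\beta'$ from Lemma~\ref{lem:reduction} with $q+p$ in place of $q$. By decreasing $\delta$, we may assume that every large $n'$-vertex $K_q$-free graph with $\alpha_p\le\delta n'/\beta'$ has at most $(\varrho_p(q)+\gamma)n'^2/2$ edges.

Take a large $K_{q+p}$-free graph $G$ with $\alpha_p(G)\le\delta n$ and $2e(G)/n^2\ge\varrho_p(q+p)-\gamma$. Apply Lemma~\ref{lem:reduction}, and pass to a minimal induced weighted subgraph $R$ with the same value of $\phi$. Then $\omega_p(R)\le pt+r$ and $d(R)\ge\varrho_p(q+p)-3\gamma$.

For small $\gamma$ we have $\phi(R)>t-\frac1{2p}$. Hence $\Delta<1-\frac1{2p}$ and $2p^2\Delta<\phi(R)$. Let $v$ be the vertex given by Lemma~\ref{lem:apex}. Lemma~\ref{lem:reduction}(b) with $S=V(R)\setminus\{v\}$ shows that $d(R-v)\le\varrho_p(q)+2\gamma$. By \eqref{eq:cost},
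\[
\frac1{1-\varrho_p(q+p)+3\gamma}\le\phi(R)\le\phi(R-v)+1\le\frac1{1-\varrho_p(q)-2\gamma}+1.
\]
Letting $\gamma\to0$ gives $\Phi_p(q+p)\le\Phi_p(q)+1$, and \eqref{eq:join} gives the reverse inequality.\qed

\section{Concluding Remarks}\label{sec:remarks}

We have made no attempt to optimize the exponent $C$ in Theorem~\ref{main}. It cannot be smaller than $3/2$. Indeed, $r-\psi(r)=\Theta(\sqrt r)$, so for $r<p=o(r^{3/2})$ the formula would exceed the upper bound $t+r/p$ that follows from \eqref{eq:basic}.

\begin{problem}
For which pairs $(p,r)$ does the formula in Theorem~\ref{main} hold?
\end{problem}

In the range of Theorem~\ref{main}, periodicity starts at $t=1$, much earlier than Theorem~\ref{periodic} guarantees.

\begin{problem}
Is $\Phi_p(q+p)=\Phi_p(q)+1$ for all $q>p\ge2$?
\end{problem}

A positive answer would reduce the determination of $\varrho_p(q)$ to the range $q\le2p$.

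\end{document}
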